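\documentclass[leqno]{amsproc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\ell_\infty^n}
\DeclareMathOperator{\sign}{sign}

\title[Faces of the cube and the BPBp]{Faces of the cube and the
Bishop-Phelps-Bollob\'as property for operators on $\ell_\infty^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Acosta and D\'avila: for a real Banach
space $Y$, the pair $(\lin,Y)$ has the Bishop-Phelps-Bollob\'as property for
operators exactly when $Y$ has the approximate hyperplane sum property for
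$\lin$. Both implications come from one elementary inequality about the faces
of the cube, and both are obtained with better constants. The same inequality
leads to a direct proof that $L_1(\mu)$ has this property.
\end{abstract}

\maketitle

\section{Introduction}

By the Bishop-Phelps theorem \cite{BP}, every continuous linear functional on
a Banach space is a limit of norm attaining functionals. Lindenstrauss
\cite{Lin} began the study of the corresponding question for operators.
Bollob\'as \cite{Bol} sharpened the scalar result by approximating, at the
same time, the functional and a point where it almost attains its norm.

We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and
the dual of a Banach space $X$, and $L(X,Y)$ for the space of bounded linear
operators from $X$ into $Y$. The operator version of Bollob\'as' result was
formulated by Acosta, Aron, Garc\'{\i}a and Maestre.

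\begin{definition}[{\cite[Definition 1.1]{AAGM}}]\label{def-BPBp}
A pair $(X,Y)$ of Banach spaces has the \emph{Bishop-Phelps-Bollob\'as
property for operators} (BPBp) if to each $0<\eps<1$ there corresponds a
number $0<\eta(\eps)<\eps$ such that, whenever $T\in S_{L(X,Y)}$, $x\in S_X$
and $\|Tx\|>1-\eta(\eps)$, one can find $S\in S_{L(X,Y)}$ and $u\in S_X$ with
\[
\|Su\|=1,\qquad \|u-x\|<\eps,\qquad \|S-T\|<\eps .
\]
\end{definition}

The pairs $(\lin,Y)$ and $(c_0,Y)$ have this property when $Y$ is uniformly
convex (\cite[Theorem 5.2]{AAGM} and \cite[Corollary 2.6]{Kim}). The real
spaces $Y$ for which $(\lin,Y)$ has the BPBp were described for $n=3$ by
Acosta, Becerra Guerrero, Garc\'{\i}a, Kim and Maestre
\cite[Theorem 2.9]{ABGKM}, and for $n=4$ by Acosta, D\'avila and
Soleimani-Mourchehkhorti \cite[Theorem 3.3]{ADS}. Acosta and D\'avila
\cite[Theorem 3.3]{AD} then treated every $n$. They showed that these spaces
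are the ones with the approximate hyperplane sum property for $\lin$
(AHSp-$\lin$, see Definition \ref{def-AHSp}). Theirs is the only proof for
general $n$ that we know of.

Our aim is a simpler proof of that theorem, including its quantitative part.
In Section 2 we recall the AHSp-$\lin$ and express it in terms of operators.
Section 3 contains the proof of the characterization
(Theorem \ref{teo-char}). If $\gamma$ denotes the function in the definition
of the AHSp-$\lin$, the estimates compare as follows.
\[
\begin{array}{l|l|l}
 & \text{\cite[Theorem 3.3]{AD}} & \text{Theorem \ref{teo-char}}\\ \hline
\text{BPBp}\Rightarrow\text{AHSp-}\lin
 & \gamma(\eps)=\eta\bigl(\frac{\eps}{n(n+1)}\bigr)
 & \gamma(\eps)=\eta\bigl(\frac{\eps}{2}\bigr)\\[1mm]
\text{AHSp-}\lin\Rightarrow\text{BPBp}
 & \eta(\eps)=\gamma\bigl(\frac{\eps}{n+1}\bigr)^2
 & \eta(\eps)=\frac{\eps}{2}\,\gamma\bigl(\frac{\eps}{n}\bigr)
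\end{array}
\]
Thus the dimension disappears from the first estimate, and the second one is
linear in $\gamma$. Section 4, which is not needed for the characterization,
gives a short proof of the main example of \cite{AD}, the space $L_1(\mu)$.

Let us describe where the simplification comes from. The proof in \cite{AD}
takes place in the simplex spanned by a certain basis $v_1,\dots,v_n$ of
$\R^n$. The AHSp-$\lin$ is first shown to be equivalent to a statement about
convex combinations \cite[Proposition 2.9]{AD}. The norming point supplied by
the BPBp must then be moved back into the simplex \cite[Lemma 3.1]{AD}, and
its barycentric coordinates must be controlled \cite[Lemma 3.2]{AD}. We need
neither the simplex nor any of these steps. We apply the BPBp only at points
$\frac12(v_a+v_b)$, which are centres of faces of the cube $B_{\lin}$. An
operator that attains its norm near the centre of a face attains it on the
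whole face, so there is nothing to correct. The inequality that proves this
fact (Lemma \ref{le-face}) also proves the converse implication.

Some ingredients are taken from earlier work. The basis and Proposition
\ref{prop-ident} are due to Acosta and D\'avila \cite[Section 2]{AD}, who
extend \cite{ADS}. We reprove the proposition by listing sign changes, in
place of their induction on $n$. The case $\|Tx\|=1$ of Lemma \ref{le-face} is
a standard convexity fact, and a form of it is the claim inside the proof of
\cite[Lemma 3.1]{AD}. It is observed in the proof of
\cite[Proposition 2.9]{AD} that two indices control those lying between them.
Rounding the coordinates of modulus close to $1$ is a usual device for domains
with the supremum norm; see \cite[Theorem 5.2]{AAGM} and \cite{Kim}. The proofs
below do not depend on any of the cited results.

From now on all spaces are real, $n$ is a positive integer and $\lin$ is $\R^n$
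with the norm $\|x\|=\max_{j\le n}|x(j)|$. A \emph{vertex} is an element of
$\{-1,1\}^n$, and $\chi_J$ is the indicator of a set $J\subset\{1,\dots,n\}$.

\section{The approximate hyperplane sum property and operators on
$\ell_\infty^n$}

In this section we recall the definitions of \cite{AD} and relate them to the
unit ball of $L(\lin,Y)$.

\begin{notation}
For $1\le i\le n$, let $v_i$ be the vertex such that $v_i(j)=-1$ exactly when
$2\le j\le i$. For a Banach space $Y$, let $M_Y^n$ be the set of those
$(y_i)_{i\le n}\in Y^n$ such that
\[
\|y_{i_1}-y_{i_2}+y_{i_3}-\dots+y_{i_k}\|\le 1
\]
whenever $k$ is odd and $1\le i_1<\dots<i_k\le n$.
\end{notation}

\begin{definition}[{\cite[Definition 2.6]{AD}}]\label{def-AHSp}
A Banach space $Y$ has the \emph{approximate hyperplane sum property for
$\lin$} if to each $0<\eps<1$ there corresponds a number
$0<\gamma(\eps)<\eps$ such that the following holds. Whenever
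$(y_i)_{i\le n}\in M_Y^n$, $\emptyset\ne A\subset\{1,\dots,n\}$,
$y^*\in S_{Y^*}$ and $y^*(y_i)>1-\gamma(\eps)$ for all $i\in A$, one can find
$(z_i)_{i\le n}\in M_Y^n$ with
\[
\|z_i-y_i\|<\eps\quad(i\le n)\qquad\text{and}\qquad
\Bigl\|\sum_{i\in A}z_i\Bigr\|=|A|.
\]
\end{definition}

\begin{proposition}\label{prop-ident}
The vectors $v_1,\dots,v_n$ form a basis of $\R^n$. Every $T\in L(\lin,Y)$
satisfies $\|T\|\le\sum_{i=1}^n\|Tv_i\|$, and
\[
\|T\|\le1\iff (Tv_i)_{i\le n}\in M_Y^n .
\]
\end{proposition}

\begin{proof}
For $x\in\R^n$ and $i\le n$ put
\[
\tilde x=\bigl(-x(1),x(2),\dots,x(n),x(1)\bigr)\in\R^{n+1},\qquad
c_i(x)=\frac{\tilde x(i+1)-\tilde x(i)}{2}.
\]
The first $k$ entries of $\tilde v_k$ equal $-1$ and the others equal $1$, so
$c_i(v_k)$ is $1$ for $i=k$ and $0$ otherwise. Hence the $v_i$ form a basis and
$x=\sum_i c_i(x)v_i$. Since $|c_i(x)|\le\|x\|$, the bound on $\|T\|$ follows.

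As $x$ runs over the vertices with $x(1)=1$, the vector $\tilde x$ runs over
all lists of $n+1$ signs that start with $-1$ and end with $1$. Such a list is
determined by the set $\{i_1<\dots<i_k\}$ of places $i$ where
$\tilde x(i+1)\neq\tilde x(i)$, and the sets that occur are exactly the subsets
of $\{1,\dots,n\}$ of odd size. The changes go alternately up and down,
starting upwards, so
\[
x=v_{i_1}-v_{i_2}+v_{i_3}-\dots+v_{i_k}.
\]
Therefore $(Tv_i)_{i\le n}\in M_Y^n$ means that $\|Tx\|\le1$ for all vertices
$x$ with $x(1)=1$. This is equivalent to $\|T\|\le1$, because $B_{\lin}$ is the
convex hull of these vertices and their negatives.
\end{proof}

\section{A short proof of the characterization of the spaces $Y$ for which
$(\ell_\infty^n,Y)$ has the BPBp}

We need only one lemma. It says that an operator which almost attains its norm
at $x$ almost attains it on the whole face determined by the large coordinates
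of $x$.

\begin{notation}
For $x\in B_{\lin}$ and $0<r\le1$ we put
\begin{align*}
J(x,r)&=\{j\le n: |x(j)|>1-r\},\\
F(x,r)&=\{w\in B_{\lin}: w(j)=\sign x(j)\ \text{for all } j\in J(x,r)\}.
\end{align*}
We say that $y^*\in S_{Y^*}$ \emph{norms} $y\in Y$ if $y^*(y)=\|y\|$.
\end{notation}

\begin{lemma}\label{le-face}
Let $T\in B_{L(\lin,Y)}$, $x\in B_{\lin}$ and $0<r\le1$, and suppose that
$y^*\in S_{Y^*}$ norms $Tx$. Then
\[
1-y^*(Tw)\le\frac2r\bigl(1-\|Tx\|\bigr)\qquad\text{for all } w\in F(x,r).
\]
In particular, if $\|Tx\|=1$, then $y^*(Tw)=\|Tw\|=1$ for all $w\in F(x,r)$.
\end{lemma}

\begin{proof}
Let $w\in F(x,r)$. The number $|x(j)-\frac r2w(j)|$ is at most
$(1-r)+\frac r2$ if $j\notin J(x,r)$, and it equals
$\bigl||x(j)|-\frac r2\bigr|$ if $j\in J(x,r)$. In both cases it is at most
$1-\frac r2$. Hence
\[
\|Tx\|-\frac r2\,y^*(Tw)=y^*\Bigl(T\bigl(x-\tfrac r2w\bigr)\Bigr)
\le 1-\frac r2,
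\]
which is the stated inequality.
\end{proof}

The functions $\eta$ and $\gamma$ need not be monotone. For this reason we
state the theorem with a free parameter $\delta$, so that it contains
\cite[Theorem 3.3]{AD} with its exact constants.

\begin{theorem}\label{teo-char}
For a Banach space $Y$, the BPBp for the pair $(\lin,Y)$ is equivalent to the
AHSp-$\lin$ for $Y$. More precisely, let $0<\eps<1$.
\begin{enumerate}
\item[a)] If $(\lin,Y)$ has the BPBp with the function $\eta$ and
$0<\delta\le\frac\eps2$, then one may take $\gamma(\eps)=\eta(\delta)$ in
Definition \ref{def-AHSp}.
\item[b)] If $Y$ has the AHSp-$\lin$ with the function $\gamma$ and
$0<\delta\le\frac\eps n$, then one may take
$\eta(\eps)=\frac\eps2\gamma(\delta)$, or any smaller positive number, in
Definition \ref{def-BPBp}.
\end{enumerate}
In particular, one may take
$\gamma(\eps)=\eta\bigl(\frac{\eps}{n(n+1)}\bigr)$ in a) and
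$\eta(\eps)=\gamma\bigl(\frac{\eps}{n+1}\bigr)^2$ in b).
\end{theorem}

\begin{proof}
a) Let $(y_i)_{i\le n}\in M_Y^n$, $A\neq\emptyset$ and $y^*\in S_{Y^*}$ satisfy
$y^*(y_i)>1-\eta(\delta)$ for all $i\in A$. By Proposition \ref{prop-ident},
$Tv_i=y_i$ defines an operator with $\|T\|\le1$. Put
\[
a=\min A,\qquad b=\max A,\qquad p=\frac{v_a+v_b}{2}.
\]
If $a<j\le b$, then $p(j)=0$. At every other coordinate the vertices
$v_a,\dots,v_b$ all agree. Thus $\|p\|=p(1)=1$ and
\begin{equation}\label{eq-centre}
p(j)\ne0\quad\Longrightarrow\quad v_i(j)=\sign p(j)\ \text{ for all } i\in A.
\end{equation}

We have $1\ge\|T\|\ge\|Tp\|\ge y^*(Tp)>1-\eta(\delta)>1-\delta$. So the BPBp,
applied to $T/\|T\|$ and $p$, gives $S\in S_{L(\lin,Y)}$ and $u\in S_{\lin}$
with
\[
\|Su\|=1,\qquad \|u-p\|<\delta<\tfrac12,\qquad
\|S-T\|<\delta+(1-\|T\|)<\eps .
\]
Put $z_i=Sv_i$. Then $\|z_i-y_i\|<\eps$ for all $i\le n$, and
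$(z_i)_{i\le n}\in M_Y^n$ by Proposition \ref{prop-ident}.

If $|u(j)|>\frac12$, then $p(j)$ is nonzero and has the sign of $u(j)$. By
\eqref{eq-centre}, it follows that $v_i\in F(u,\frac12)$ for all $i\in A$. Let
$z^*\in S_{Y^*}$ norm $Su$. Lemma \ref{le-face} gives $z^*(z_i)=\|z_i\|=1$ for
all $i\in A$, and therefore $\|\sum_{i\in A}z_i\|=|A|$.

\medskip
b) Let $T\in S_{L(\lin,Y)}$ and $x\in S_{\lin}$ satisfy
$\|Tx\|>1-\frac\eps2\gamma(\delta)$. The set $J=J(x,\eps)$ is not empty.
Permutations and sign changes of the coordinates are surjective isometries of
$\lin$, so we may assume that $x\ge0$ and that
\[
J=\{1\}\cup\{j: m<j\le n\}\qquad\text{for some } 1\le m\le n .
\]
Then $v_1,v_m\in F(x,\eps)$ and $\frac12(v_1+v_m)=\chi_J$. Let
$y^*\in S_{Y^*}$ norm $Tx$. By Lemma \ref{le-face},
\[
y^*(Tv_i)>1-\gamma(\delta)\qquad\text{for } i\in\{1,m\}.
\]
We apply the AHSp-$\lin$ to $(Tv_i)_{i\le n}\in M_Y^n$ and $A=\{1,m\}$. It gives
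$(z_i)_{i\le n}\in M_Y^n$ with $\|z_i-Tv_i\|<\delta$ for all $i\le n$ and
$\|z_1+z_m\|=2$ (also when $m=1$). By Proposition \ref{prop-ident}, the operator
defined by $Sv_i=z_i$ satisfies
\[
\|S\|=\|S\chi_J\|=1\qquad\text{and}\qquad\|S-T\|<n\delta\le\eps .
\]
Let $u\in S_{\lin}$ be equal to $1$ on $J$ and to $x$ elsewhere. Then
$\|u-x\|<\eps$ by the definition of $J$. Since $u\in F(\chi_J,1)$, Lemma
\ref{le-face} gives $\|Su\|=1$.

\medskip
For the last assertion take $\delta=\frac{\eps}{n(n+1)}$ in a) and
$\delta=\frac{\eps}{n+1}$ in b). In the second case
$\gamma(\delta)<\delta\le\frac\eps2$, so
$\gamma(\delta)^2<\frac\eps2\gamma(\delta)$.
\end{proof}

\begin{remark}
The proof of b) uses Definition \ref{def-AHSp} only for the sets $A=\{1,m\}$.
In view of a), it is enough to test the AHSp-$\lin$ on these $n$ sets.
\end{remark}

\section{An example: the approximate hyperplane sum property for $L_1(\mu)$}

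As noted in \cite{AD}, the characterization turns known results on the BPBp
into examples of spaces with the AHSp-$\lin$. This applies to
finite-dimensional spaces \cite[Proposition 2.4]{AAGM}, uniformly convex spaces
\cite[Theorem 5.2]{AAGM} and spaces with Lindenstrauss' property $\beta$
\cite[Theorem 2.2]{AAGM}.

The space $L_1(\mu)$ needs a separate argument. It is reached in
\cite[Corollary 4.5]{AD} through an induction on $n$ for $\ell_1$, followed by
an approximation by subspaces. Lemma \ref{le-face} allows us to write down the
required operator in one step. As in \cite[Theorem 4.2]{AD}, we add a small
positive function to remove negative parts. We multiply it by a functional that
exposes the relevant face, in the manner of the rank one perturbations of
Lindenstrauss \cite{Lin}.

\begin{theorem}\label{teo-L1}
For every positive measure $\mu$, the pair $(\lin,L_1(\mu))$ has the BPBp with
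$\eta(\eps)=\eps^2/2^{n+2}$. Consequently, $L_1(\mu)$ has the AHSp-$\lin$ with
$\gamma(\eps)=\eps^2/2^{n+4}$.
\end{theorem}

\begin{proof}
Let $0<\eps<1$, and let $T\in S_{L(\lin,L_1(\mu))}$ and $x\in S_{\lin}$ satisfy
$\|Tx\|>1-\eps^2/2^{n+2}$. Put $t=\frac2\eps(1-\|Tx\|)$, so that
$0\le t<\eps/2^{n+1}$. Multiplication by a function with values $\pm1$
(measurable, in the case of $L_1(\mu)$) is a surjective isometry of either
space, so we may assume that $x\ge0$ and $Tx\ge0$.

Write $J=J(x,\eps)\neq\emptyset$ and $F=F(x,\eps)$, and let $V$ be the set of
vertices in $F$. Then $F$ is the convex hull of $V$ and $|V|\le2^{n-1}$. Put
$f(w)=\int Tw\,d\mu$. The integral norms $Tx$, so Lemma \ref{le-face} gives
\begin{equation}\label{eq-f}
1-t\le f(w)\le1\qquad(w\in F).
\end{equation}

We draw two consequences. First, the negative part of $Tv$ satisfies
$\|(Tv)^-\|=\frac12(\|Tv\|-f(v))\le\frac t2$ for $v\in V$. Hence the function
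$h=\sum_{v\in V}(Tv)^-\ge0$ satisfies
\begin{equation}\label{eq-h}
\|h\|\le2^{n-2}t\qquad\text{and}\qquad Tv+h\ge0\quad(v\in V).
\end{equation}
Second, let $Q$ be the projection of $\lin$ that sets the coordinates in $J$
equal to zero. For $w\in B_{\lin}$ both points $\chi_J\pm Qw$ lie in $F$, so
\begin{equation}\label{eq-Q}
|f(Qw)|\le\tfrac t2\qquad(w\in B_{\lin}).
\end{equation}

Fix $e\in S_{L_1(\mu)}$ with $e\ge0$ and define
\[
g=h+nte,\qquad \varphi(w)=\frac1{|J|}\sum_{j\in J}w(j),\qquad
Rw=Tw-f(Qw)\,e+\varphi(w)\,g .
\]
Then $g\ge0$ and $\|g\|=\|h\|+nt$. By \eqref{eq-h} and \eqref{eq-Q},
\begin{equation}\label{eq-R}
\|R-T\|\le\bigl(\tfrac12+2^{n-2}+n\bigr)t\le2^nt<\tfrac\eps2 .
\end{equation}

We claim that $R$ attains its norm at every point of $F$. For $v\in V$ we have
$Rv=(Tv+h)+(nt-f(Qv))e\ge0$. By convexity $Rw\ge0$ for all $w\in F$, and so
\[
\|Rw\|=\int Rw\,d\mu=f(\chi_J)+\|g\|=:c\qquad(w\in F).
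\]
By \eqref{eq-f}, $c\ge1-t+\|g\|\ge1$. A vertex $v\notin V\cup(-V)$ takes both
signs on $J$, so $|\varphi(v)|\le1-\frac2n$. Since $\|g\|\ge nt$, such a vertex
satisfies
\[
\|Rv\|\le1+\frac t2+\Bigl(1-\frac2n\Bigr)\|g\|
\le1-\frac{3t}{2}+\|g\|\le c .
\]
Thus $\|R\|=c$, and the claim follows.

Finally, put $S=R/c$ and $u=\chi_J+Qx\in F$. Then $\|S\|=\|u\|=\|Su\|=1$ and
$\|u-x\|<\eps$. Moreover $\|S-R\|=\|R\|-\|T\|\le\|R-T\|$, so \eqref{eq-R} gives
$\|S-T\|<\eps$. The second assertion follows from Theorem \ref{teo-char} a)
with $\delta=\frac\eps2$.
\end{proof}

The functions in Theorem \ref{teo-L1} are independent of $\mu$ but depend on
$n$. The theorem therefore does not decide whether the real pair $(c_0,\ell_1)$
has the BPBp, the question that motivated \cite{ADS} and \cite{AD}.

\end{document}
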